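\documentclass[11pt]{article}

\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}
\usepackage[margin=1in]{geometry}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Tight Approximations for Min Sum Set Cover and\\ Min Sum Submodular Cover on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the \emph{parallel min sum set cover} (PMSSC) problem. The sets of a set system are jobs, to be scheduled without preemption on unrelated machines. An element is covered once some set containing it has completed, and the sum of the cover times is to be minimized. On one machine the best possible approximation ratio is $4$, by a theorem of Feige, Lov\'asz and Tetali \cite{FLT04}.

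\medskip

We give a randomized $(4+\eps)$-approximation for any number of unrelated machines, even when the jobs have machine-dependent release dates. This settles the approximability of the problem, which was introduced by Szyfelbein \cite{Szy26}. We obtain the same ratio for \emph{min sum submodular cover}, where coverage is replaced by any monotone submodular function given by a value oracle.

\medskip

The algorithm rounds a time-indexed LP with a kernel that depends on the processing times. Its analysis rests on a sharp bound for the expected workload of a queue with time-varying Poisson arrivals.
\end{abstract}

\section{Introduction}
In the \emph{min sum set cover problem (MSSC)}, the sets of a set system are processed one at a time, and each element pays the time at which it is first covered. Feige, Lov\'asz and Tetali \cite{FLT04}, following Bar-Noy et al.\ \cite{BBHST98}, proved that the greedy order is a $4$-approximation. They also proved that every ratio $4-\eps$ is NP-hard to achieve. The upper bound was extended to sets with different processing times by Munagala et al.\ \cite{MBMW05}, and to submodular objectives by Streeter and Golovin \cite{SG08}. All of these results concern one machine, with every set available at time $0$.

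Szyfelbein \cite{Szy26} introduced \textbf{parallel min sum set cover (PMSSC)}, in which several machines process the sets and the time that a set takes may depend on the machine. We consider this problem with release dates added. There are $m$ machines and a set $J$ of jobs. On machine $i$, job $j$ has processing time $p_{ij}\in\mathbb{Z}_{>0}\cup\{\infty\}$ and cannot start before $r_{ij}\in\mathbb{Z}_{\ge0}$. Every job has a finite processing time on some machine. A schedule runs each job $j$ on one machine, without interruption, up to its completion time $C_j$, and a machine runs one job at a time. Each element $v$ has a weight $w_v\in\mathbb{Z}_{>0}$ and a nonempty set $J_v\subseteq J$ of jobs that cover it. The goal is to minimize $\sum_v w_v\min_{j\in J_v}C_j$.

To our knowledge, the previous guarantees for PMSSC \cite{Szy26} assume that all release dates are zero. They come from a reduction to a densest subfamily problem, which multiplies $4$ by the ratio for that subproblem. This gives $4e/(e-1)+\eps\approx6.33$ for identical machines, and a larger constant for unrelated ones. The lower bound is the one inherited from a single machine, namely $4$.

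\textbf{Parallel min sum submodular cover} has the same schedules and a more general objective. We are given a value oracle for a monotone submodular function $f:2^J\to\mathbb{Z}_{\ge0}$ with $f(\emptyset)=0$ and $f(J)\ge1$. Writing $g(A)=f(J)-f(A)$, the cost of a schedule is
\begin{equation}\label{eq:cost}
\int_0^\infty g\big(\{j: C_j\le t\}\big)\,dt .
\end{equation}
PMSSC is the case in which $f(A)$ is the weight of the elements covered by $A$. If $f$ is additive, we get the weighted completion time problem $R|r_{ij}|\sum_j w_jC_j$.

\subsection{Our results and techniques}
We show that neither unrelated machines nor release dates raise the approximation threshold. Throughout, $\OPT$ is the optimum cost and $\eps>0$ is arbitrary. Running times are polynomial in the input length and $1/\eps$.

\begin{theorem}\label{thm:cover}
There is a randomized polynomial time algorithm for PMSSC on unrelated machines with release dates whose expected cost is at most $(4+\eps)\OPT$. If the processing times and release dates are given in unary, the bound is $4\,\OPT$.
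\end{theorem}

\begin{theorem}\label{thm:submod}
There is a randomized polynomial time algorithm for parallel min sum submodular cover on unrelated machines with release dates that, with high probability, returns a schedule of cost at most $(4+\eps)\OPT$.
\end{theorem}

In Theorem~\ref{thm:submod} the input length includes $\log f(J)$. Both problems contain MSSC, so by \cite{FLT04} the constant $4$ cannot be lowered in either theorem unless $\mathrm{NP}\subseteq\mathrm{BPP}$. Both guarantees also hold against an optimum that may preempt a job and resume it on the same machine.

\medskip
\noindent\textbf{Our approach.}
We solve a time-indexed LP, spread its solution over later times by a linear map, called a kernel, and apply $\alpha$-point rounding. This scheme is due to Bansal, Batra, Farhadi and Tetali \cite{BBFT21}, who obtain the ratio $4$ for one machine and unit jobs with the kernel $2/t$. Under that kernel, a job that the LP completes at time $c$ is sampled at rate $2/t$ at all times $t\ge c$. An element is then covered, in expectation, by a sample at twice its LP time. A sample at time $t$ waits for at most $2t$ units of work in expectation. These two factors of $2$ use up the whole ratio.

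In our setting there are two further delays. A sampled job must wait for its own processing, and a machine may have to idle because of release dates. The second delay is not negligible. Suppose that very long jobs are sampled at a rate that brings in work at speed $2$, and that no job starts before its sampling time. Then the machine is usually idle, and yet a short job released and sampled at time $t$ starts at about $3t$ in expectation.

We remove both delays with one change to the kernel. If a job has length $p$, and the LP has processed a fraction $\varphi(\tau)$ of it by time $\tau$, we sample it at rate
\begin{equation}\label{eq:kernelintro}
K(\tau)=\frac{2\,\varphi(\tau)}{\tau+p/2}.
\end{equation}
The numerator starts the sampling while the LP is still running the job. This moves the samples at least $p/2$ earlier than those of the kernel $2/t$, which pays for the job's own processing. The denominator holds back jobs that are long compared with the current time, which pays for the idle time.

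\medskip
\noindent\textbf{Analysis.}
Each machine becomes a single server queue with time-varying Poisson arrivals. Its \emph{workload} $V(t)$ is the work that has arrived by time $t$ and is not yet done. The server works at unit speed whenever the workload is positive, and $V(0)=0$. The main step is the following inequality.

\begin{theorem}\label{thm:queue}
Consider finitely many job types $R$. Jobs of type $R$ have size $p_R>0$ and arrive according to a Poisson process of continuous intensity $\lambda_R(t)$, independently of the other types. If
\begin{equation}\label{eq:hyp}
\sum_R\lambda_R(t)\,p_R\,(2t+p_R)\le 4t\qquad\text{for all }t\ge0,
\end{equation}
then $\E[V(t)]\le t$ for all $t\ge0$.
\end{theorem}

The bound is sharp. As the sizes tend to $0$, condition \eqref{eq:hyp} lets work arrive at speed $2$, and the workload tends to $t$. For larger sizes, the term $p_R^2$ in \eqref{eq:hyp} reduces the arrivals by enough to make up for the idle time caused by their randomness.

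\subsection{Other Related Works}
Bansal, Huang and Zhu \cite{BHZ25} give a $4$-approximation for the correlated Pandora's problem. They use a Poisson version of kernel rounding on one machine, in which a box is sampled according to the fraction of it processed so far. The Poisson viewpoint and the numerator of \eqref{eq:kernelintro} should be credited to them. Kernel rounding has also been applied to generalized MSSC \cite{BBFT21,BZ26,Bidir26} and to facility activation sequencing \cite{FAS26}. Other frameworks for min sum ordering on one machine appear in \cite{ITT12,HHL22}.

For additive $f$, random rounding of time-indexed LPs goes back to Schulz and Skutella \cite{SS02}. There, release dates do affect the published ratios: Li \cite{Li25} obtains $1.36+\eps$ without them, and Im and Li \cite{IL16} obtain $1.8786$ with them. As in \cite{IL16}, we view an LP solution as a weighted family of rectangles and bound the expected idle time.

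The covering inequalities in our LP are those of Wolsey \cite{Wol82}. Their analysis with Poisson clocks is due to Calinescu, Chekuri, P\'al and Vondr\'ak \cite{CCPV07}. We handle their exponential number by the round-or-cut method of Carr, Fleischer, Leung and Phillips \cite{CFLP00}. Tracking the square of the workload is a classical device for stationary queues \cite{Kin62}; our proof of Theorem~\ref{thm:queue} uses a time-dependent variant.

\subsection{Organization}
Section~\ref{sec:framework} gives the LP, the kernel and the rounding algorithm. Section~\ref{sec:cover} analyzes the rounding and proves Theorem~\ref{thm:cover}. Section~\ref{sec:submod} treats general submodular functions and proves Theorem~\ref{thm:submod}. Theorem~\ref{thm:queue} is proved in Section~\ref{sec:queue}, which can be read on its own. Appendix~\ref{sec:precision} deals with numerical precision.

\section{The Basic Framework}\label{sec:framework}
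We write $f_A(j)=f(A\cup\{j\})-f(A)$ and $(y)_+=\max(y,0)$. Let $T$ be the largest release date plus the sum, over all jobs, of the largest finite processing time of the job. Starting each job as early as its machine's order allows, we see that some optimal schedule has integer start times and ends by time $T$. In particular $1\le\OPT\le Tf(J)$.

\medskip
\noindent\textbf{LP relaxation.}
Fix a rational $\eps\in[0,1]$. Let the grid $G$ consist of $s_0=0$ and $s_{k+1}=\lfloor(1+\eps)(s_k+1)\rfloor$, up to the first value that is at least $T$. For every integer $s\in[0,T]$ there is an $s'\in G$ with $s\le s'\le(1+\eps)s$. If $\eps>0$, then $|G|=O(\eps^{-1}\log(2T))$, because $s_{k+1}+1\ge(1+\eps)(s_k+1)$. If $\eps=0$, then $G=\{0,1,\dots,T\}$.

A \emph{rectangle} is a triple $R=(i,j,s)$ with $p_{ij}<\infty$, $s\in G$ and $s\ge r_{ij}$. It stands for running job $j$ on machine $i$ from time $s$. We write
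\[
j_R=j,\qquad s_R=s,\qquad p_R=p_{ij},\qquad c_R=s+p_{ij},\qquad
\varphi_R(t)=\min\Big(1,\frac{(t-s_R)_+}{p_R}\Big).
\]
Let $\cR$ be the set of all rectangles, and $\cR_i$ the set of those on machine $i$. Let $0=b_0<b_1<\dots<b_L$ list $0$ and the distinct values $c_R$.

The LP has a variable $x_R\in[0,1]$ for each rectangle. It also has a step function $u(t)\in[0,f(J)]$, which represents the integrand of \eqref{eq:cost}. This function is constant on each interval $[b_k,b_{k+1})$ and is zero from $b_L$ on, so it is described by $L$ variables. The LP is
\begin{align}
\text{Minimize}\quad \val(u):=\int_0^\infty u(t)\,dt\quad\text{subject to}\hspace{2cm}&\nonumber\\
\sum_{R\in\cR_i}x_R\,p_R\,\varphi_R(t)&\le t &&\forall\, i,\ t\ge0,\label{eq:pack}\\
u(t)+\sum_{R:\,c_R\le t}x_R\,f_A(j_R)&\ge g(A) &&\forall\, A\subseteq J,\ t\ge0.\label{eq:cov}
\end{align}
The left side of \eqref{eq:pack} is piecewise linear and eventually constant, so it is enough to impose \eqref{eq:pack} at the times $s_R$ and $c_R$. It is enough to impose \eqref{eq:cov} at the times $b_k$.

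\begin{claim}\label{cl:relax}
The LP has a feasible solution of value at most $(1+\eps)\OPT$.
\end{claim}
\begin{proof}
Take an optimal schedule with integer start times that ends by time $T$. Round each start time up to $G$, and set $x_R=1$ for the resulting rectangles and $x_R=0$ for all others. Before the rounding, the left side of \eqref{eq:pack} is the work done by machine $i$ up to time $t$, which is at most $t$. Delaying a start can only decrease it.

Let $X_t$ be the set of jobs whose rectangle has $c_R\le t$, and set $u(t)=g(X_t)$. By monotonicity and submodularity,
\[
g(A)-u(t)=f(X_t)-f(A)\le f(A\cup X_t)-f(A)\le\sum_{j\in X_t}f_A(j),
\]
which is \eqref{eq:cov}. Finally, $X_t$ contains every job that the optimal schedule completes by time $t/(1+\eps)$. Hence $\val(u)\le(1+\eps)\OPT$.
\end{proof}

\noindent\emph{Remark.} The claim remains true if the optimum may preempt jobs without moving them between machines. On each machine we may assume that it always runs the available job with the earliest completion time, since this rule delays no completion. Then every $C_j$ is an integer and is at most $T$. Running job $j$ in $[C_j-p_{ij},C_j]$ instead can only decrease the work done on it by any given time, and the proof goes through with these start times. As Claim~\ref{cl:relax} is our only lower bound, Theorems~\ref{thm:cover} and~\ref{thm:submod} hold against this optimum too.

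\medskip
\noindent\textbf{The algorithmic approach.}
For each rectangle, define the kernel and its integral by
\[
K_R(\tau)=\frac{2\,\varphi_R(\tau)}{\tau+p_R/2},\qquad H_R(\tau)=\int_0^\tau K_R(\sigma)\,d\sigma .
\]
The function $H_R$ vanishes on $[0,s_R]$, and then increases strictly and continuously to infinity. Algorithm~\ref{alg} rounds any vector $x\ge0$.

\begin{algorithm}[h]
\caption{Rounding with a size-dependent kernel}\label{alg}
\begin{algorithmic}[1]
\For{each rectangle $R$ with $x_R>0$, independently}
\State Draw $\alpha_R$ from the exponential distribution with mean $1$.
\State Let $\tau_R$ be the solution of $x_RH_R(\tau_R)=\alpha_R$.
\EndFor
\For{each machine $i$}
\State List the rectangles $R\in\cR_i$ with $x_R>0$ in increasing order of $\tau_R$.
\State Run a copy of each $j_R$ in this order, as early as the release dates allow.
\EndFor
\State Keep the earliest finishing copy of each job. Run the jobs that have no copy at the end.
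\end{algorithmic}
\end{algorithm}

We need two properties of the kernel. The first says that every machine meets the hypothesis of Theorem~\ref{thm:queue}.

\begin{claim}\label{cl:load}
If $x$ satisfies \eqref{eq:pack}, then $\sum_{R\in\cR_i}x_RK_R(\tau)\,p_R\,(2\tau+p_R)\le4\tau$ for all $i$ and $\tau\ge0$.
\end{claim}
\begin{proof}
The sum equals $4\sum_{R\in\cR_i}x_R\,p_R\,\varphi_R(\tau)$.
\end{proof}

The second compares $K_R$ with the kernel $2/t$ started at $c_R$. Define the \emph{label}
\[
\theta_R(\tau)=c_R\exp\big(H_R(\tau)/2\big),\qquad\text{so that}\qquad H_R(\tau)=\int_{c_R}^{\theta_R(\tau)}\frac{2}{t}\,dt .
\]
Thus $\theta_R$ is an increasing bijection from $(s_R,\infty)$ to $(c_R,\infty)$, and the substitution $\theta=\theta_R(\tau)$ gives
\begin{equation}\label{eq:subst}
K_R(\tau)\,d\tau=\frac{2}{\theta}\,d\theta .
\end{equation}

\begin{claim}\label{cl:shift}
For every rectangle $R$ and every $\tau\ge0$, \ $\tau+p_R/2\le\theta_R(\tau)$.
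\end{claim}
\begin{proof}
We drop the index $R$. Since $\varphi(\sigma)=\frac1p\int_s^c\one[t\le\sigma]\,dt$, exchanging the two integrals gives
\[
\frac{H(\tau)}2=\frac1p\int_s^c\Big(\ln\frac{\tau+p/2}{t+p/2}\Big)_+dt .
\]
The integrand is convex in $t$, and the average of $t+p/2$ over $[s,c]$ is $c$. By Jensen's inequality, $H(\tau)/2\ge\ln\big((\tau+p/2)/c\big)$, which is the claim.
\end{proof}

\noindent\textbf{Analysis.}
We realize the random choices of Algorithm~\ref{alg} through a Poisson process $\Pi$ on $\cR\times(0,\infty)$, with intensity $x_RK_R(\tau)\,d\tau$ on $\{R\}\times(0,\infty)$. If $x_R>0$, the time of the first point of $R$ exceeds $\tau$ with probability $\exp(-x_RH_R(\tau))$. These times are independent, so we take them as the $\tau_R$. The later points are used only in the analysis.

A point $\pi=(R,\tau)$ has job $j_R$ and label $\theta(\pi)=\theta_R(\tau)$. Almost surely the times are distinct, the labels are distinct, and each bounded interval contains finitely many of them. We use the following notation, in which $t-$ denotes a left limit.
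\begin{itemize}
\item $A_t$ is the set of jobs that have a point of label at most $t$. It depends only on the $\tau_R$.
\item The \emph{gain} of $\pi=(R,\tau)$ is $\delta(\pi)=f_{A_{\theta(\pi)-}}(j_R)$.
\item $V_i(\tau)$ is the workload of the queue in which every point $(R,\sigma)$ with $R\in\cR_i$ is a job of size $p_R$ arriving at time $\sigma$.
\item For $\pi=(R,\tau)$ with $R\in\cR_i$, we set $C(\pi)=\tau+V_i(\tau-)+p_R$. This is the time at which $\pi$ leaves that queue if jobs are served in order of arrival.
\end{itemize}
So gains are assigned in the order of the labels, while the machines work in the order of the times $\tau$. Two standard facts connect the two orders; see \cite[Theorems 4.1 and 20.4]{LP17}.

\begin{fact}\label{fact:poisson}
Let $\Pi$ be a Poisson process with a $\sigma$-finite intensity measure $\nu$.
\begin{enumerate}
\item[(a)] \emph{(Mecke equation.)} For measurable $h\ge0$, \ $\E\big[\sum_{\pi\in\Pi}h(\pi,\Pi\setminus\{\pi\})\big]=\int\E[h(\pi,\Pi)]\,\nu(d\pi)$.
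\item[(b)] \emph{(Harris--FKG inequality.)} Let $X$ and $Y$ be square integrable functions of $\Pi$. If adding a point never increases $X$ and never decreases $Y$, then $\E[XY]\le\E[X]\,\E[Y]$.
\end{enumerate}
\end{fact}

\section{Parallel Min Sum Set Cover}\label{sec:cover}
We first show that the rounding loses a factor of at most $4$, for every monotone submodular $f$. We then derive Theorem~\ref{thm:cover}.

\begin{theorem}\label{thm:round}
If $(x,u)$ is feasible for the LP, then the schedule of Algorithm~\ref{alg} has expected cost at most $4\,\val(u)$.
\end{theorem}

In Section~\ref{sec:submod} we will round points that may violate \eqref{eq:cov}, so we state the lemmas in a form that allows this. Until the end of Section~\ref{sec:delay}, we assume only that $(x,u)$ satisfies the constraints other than \eqref{eq:cov}. Let $\chi(t)$ be the indicator of the event that \eqref{eq:cov} holds for the pair $(A_{t'},t')$ for all $t'\le t$. It is non-increasing in $t$, and it is identically $1$ if $(x,u)$ is feasible. Define
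\[
D(t)=\E\Big[\chi(t)\sum_{R:\,c_R\le t}x_R\,f_{A_t}(j_R)\Big].
\]
Theorem~\ref{thm:round} rests on three lemmas.

\begin{lemma}\label{lem:labels}
We have $\int_0^\infty D(t)\,dt\le\val(u)$ and $\E\big[\int_0^\infty\chi(t)\,g(A_t)\,dt\big]\le2\,\val(u)$.
\end{lemma}

\begin{lemma}\label{lem:cost}
If $g(A_t)=0$ for some $t$, then the schedule of Algorithm~\ref{alg} costs at most $\sum_{\pi\in\Pi}\delta(\pi)\,C(\pi)$.
\end{lemma}

\begin{lemma}\label{lem:delay}
For every measurable function $M:(0,\infty)\to[0,\infty]$,
\[
\E\Big[\sum_{\pi\in\Pi}\min\big\{\delta(\pi),M(\theta(\pi))\big\}\,C(\pi)\Big]
\le4\int_0^\infty\sum_{R:\,c_R\le t}x_R\,\E\big[\min\{f_{A_t}(j_R),M(t)\}\big]\,dt .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:round}]
Here $\chi\equiv1$. By Lemma~\ref{lem:labels}, $\int_0^\infty g(A_t)\,dt$ is finite almost surely. As $g$ takes non-negative integer values, $g(A_t)=0$ for large $t$. By Lemma~\ref{lem:cost}, and Lemma~\ref{lem:delay} with $M\equiv\infty$, the expected cost is at most $4\int_0^\infty D(t)\,dt\le4\,\val(u)$.
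\end{proof}

\subsection{The Cost in the Order of the Labels}
\begin{proof}[Proof of Lemma~\ref{lem:labels}]
Fix $N<\infty$, and let $Y_N=\int_0^N\chi(t)\,g(A_t)\,dt$. The gains of the points with label above $t$ add up to at most $g(A_t)$. Also $\chi(t)\ge\chi(\theta-)$ whenever $t<\theta$. Hence
\[
Y_N\ \ge\ \int_0^N\sum_{\pi:\ t<\theta(\pi)\le N}\chi(\theta(\pi)-)\,\delta(\pi)\,dt
\ =\sum_{\pi:\ \theta(\pi)\le N}\theta(\pi)\,\chi(\theta(\pi)-)\,\delta(\pi).
\]
Both $\chi(\theta-)$ and $A_{\theta-}$ depend only on the points of label below $\theta$. By Fact~\ref{fact:poisson}(a) and \eqref{eq:subst}, the last sum has expectation
\[
\int_0^N\sum_{R:\,c_R\le\theta}\frac{2x_R}{\theta}\cdot\theta\cdot\E\big[\chi(\theta-)\,f_{A_{\theta-}}(j_R)\big]\,d\theta
=2\int_0^ND(\theta)\,d\theta .
\]
The left limits can be dropped in the last step because $\chi$ and $A$ change only finitely often.

On the other hand, if $\chi(t)=1$ then $g(A_t)\le u(t)+\sum_{R:\,c_R\le t}x_Rf_{A_t}(j_R)$. Since $u\ge0$, we get
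\[
2\int_0^ND(t)\,dt\ \le\ \E[Y_N]\ \le\ \val(u)+\int_0^ND(t)\,dt .
\]
All the terms are finite. Therefore $\int_0^ND(t)\,dt\le\val(u)$ and $\E[Y_N]\le2\,\val(u)$. Now let $N\to\infty$.
\end{proof}

\subsection{Relating the Schedule to the Labels}\label{sec:delay}
\begin{proof}[Proof of Lemma~\ref{lem:cost}]
Let $\pi=(R,\tau)$ be a point of positive gain, with $R\in\cR_i$. Then $\pi$ is the first point of $R$, so $\tau=\tau_R$. We claim that the algorithm completes $j_R$ by time $C(\pi)$. The queue of machine $i$ starts each point $(R',\tau')$ no earlier than $\tau'>s_{R'}$, so it respects the release dates. Machine $i$ runs the first points in the same order as the queue, omits the other points, and starts each copy as early as possible. So no copy finishes later than it does in the queue, which proves the claim.

Fix a time $t$, and let $X$ be the set of jobs that the algorithm has completed by $t$. It contains the job of every point $\pi$ with $\delta(\pi)>0$ and $C(\pi)\le t$. Add these jobs to the empty set in the order of their labels. The job of $\pi$ is added to a subset of $A_{\theta(\pi)-}$, so by submodularity it raises $f$ by at least $\delta(\pi)$. Thus $f(X)\ge\sum_{\pi:\,C(\pi)\le t}\delta(\pi)$. By the hypothesis of the lemma, all the gains add up to $f(J)$. Hence $g(X)\le\sum_{\pi:\,C(\pi)>t}\delta(\pi)$, and integrating over $t$ finishes the proof.
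\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:delay}]
Fix $R\in\cR_i$ and $\tau>s_R$, let $\theta=\theta_R(\tau)$, and define
\[
X_{R,\tau}=\min\{f_{A_{\theta-}}(j_R),M(\theta)\},\qquad Y_{R,\tau}=\tau+V_i(\tau-)+p_R .
\]
Neither quantity depends on whether $(R,\tau)$ itself belongs to $\Pi$. By Fact~\ref{fact:poisson}(a), the left side of the lemma equals
\begin{equation}\label{eq:mecke}
\sum_R\int_{s_R}^\infty x_RK_R(\tau)\,\E[X_{R,\tau}Y_{R,\tau}]\,d\tau .
\end{equation}

Adding a point to $\Pi$ can only enlarge $A_{\theta-}$, so by submodularity it does not increase $X_{R,\tau}$. An extra arrival never lowers a workload, so it does not decrease $Y_{R,\tau}$. Both variables are square integrable: the first is bounded, and $V_i(\tau-)$ is at most the total size of the arrivals before $\tau$. By Fact~\ref{fact:poisson}(b), $\E[X_{R,\tau}Y_{R,\tau}]\le\E[X_{R,\tau}]\,\E[Y_{R,\tau}]$.

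By Claim~\ref{cl:load}, Theorem~\ref{thm:queue} applies to machine $i$ with the continuous intensities $\lambda_R=x_RK_R$. Together with $V_i(\tau-)\le V_i(\tau)$ and Claim~\ref{cl:shift}, this gives
\[
\E[Y_{R,\tau}]\le2\tau+p_R\le2\theta .
\]
Substituting \eqref{eq:subst}, we see that \eqref{eq:mecke} is at most
\[
\sum_R\int_{c_R}^\infty\frac{2x_R}{\theta}\cdot2\theta\cdot\E\big[\min\{f_{A_{\theta-}}(j_R),M(\theta)\}\big]\,d\theta ,
\]
which is the right side of the lemma.
\end{proof}

\subsection{Solving the LP for Coverage Functions}
\begin{proof}[Proof of Theorem~\ref{thm:cover}]
For each element $v$, introduce a step function $u_v(t)\in[0,1]$ of the same form as $u$. Set $u=\sum_vw_vu_v$, and replace \eqref{eq:cov} by
\begin{equation}\label{eq:elem}
u_v(t)+\sum_{R:\ j_R\in J_v,\ c_R\le t}x_R\ge1\qquad\forall\, v,\ t\ge0.
\end{equation}
Multiplying \eqref{eq:elem} by $w_v$ and summing over the elements not covered by $A$ yields \eqref{eq:cov}. So every solution of the new LP gives a solution of the old one with the same value. The solution in Claim~\ref{cl:relax} satisfies \eqref{eq:elem} with $u_v(t)=\one[J_v\cap X_t=\emptyset]$, so the new LP has optimum at most $(1+\eps)\OPT$.

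For $\eps>0$ the new LP has polynomial size. We solve it and run Algorithm~\ref{alg}. By Theorem~\ref{thm:round}, the expected cost is at most $4(1+\eps)\OPT$, and we rescale $\eps$. For unary input the LP has polynomial size even with $\eps=0$.
\end{proof}

\section{Parallel Min Sum Submodular Cover}\label{sec:submod}
For a general $f$ we have no separation oracle for \eqref{eq:cov}. However, the analysis uses these constraints only for the sets $A_t$, and those can be checked.

Fix $\eps\in(0,1]$ and a guess $B\ge1$. Let $P_B$ be the polytope of feasible LP solutions with $\val(u)\le B$. Call $(x,u)$ a \emph{candidate} if it satisfies all the constraints of $P_B$, except possibly \eqref{eq:cov}. A \emph{trial} on a candidate runs Algorithm~\ref{alg}, computes the cost of the schedule, and tests \eqref{eq:cov} for all the pairs $(A_t,t)$. There are at most $|J|+L+1$ different constraints to test. The trial \emph{succeeds} if it finds a violated constraint or a schedule of cost at most $(4+\eps)B$.

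\begin{lemma}\label{lem:trial}
Let $\Lambda=40B/\eps$ and $\kappa=\eps^2/(320\,|\cR|\ln\Lambda)$. A trial on any candidate succeeds with probability at least $\kappa$.
\end{lemma}
\begin{proof}
We may assume that a violated constraint is found with probability less than $\kappa$. Then $\Pr[\chi(t)=0]<\kappa$ for every $t$. Let $M(t)=\Lambda/t$ for $t\le\Lambda$ and $M(t)=0$ for $t>\Lambda$, and define
\[
Y=\int_0^\infty\chi(t)\,g(A_t)\,dt,\qquad
W=\sum_{\pi\in\Pi}\min\big\{\delta(\pi),M(\theta(\pi))\big\}\,C(\pi).
\]

We first show that the trial succeeds whenever $Y\le\Lambda$ and $W\le(4+\eps)B$. Suppose that both bounds hold and that no violated constraint is found. Then $\chi\equiv1$, so $\int_0^\infty g(A_t)\,dt\le\Lambda$. In particular $g(A_t)=0$ for large $t$. As $g(A_t)$ is non-increasing, each point $\pi$ of label $\theta$ satisfies
\[
\theta\,\delta(\pi)\le\theta\,g(A_{\theta-})\le\Lambda .
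\]
Gains are integers, so this forces $\delta(\pi)=0$ when $\theta>\Lambda$. Thus $\delta(\pi)\le M(\theta(\pi))$ for every point. By Lemma~\ref{lem:cost}, the schedule costs at most $W\le(4+\eps)B$.

It remains to bound the two probabilities. By Lemma~\ref{lem:labels} and Markov's inequality,
\[
\Pr[Y>\Lambda]\le2B/\Lambda=\eps/20 .
\]
Next apply Lemma~\ref{lem:delay}. On its right side, bound the minimum by $f_{A_t}(j_R)$ when $\chi(t)=1$, and by $M(t)$ when $\chi(t)=0$. Since $c_R\ge1$ and $x_R\le1$ for all $R$, Lemma~\ref{lem:labels} gives
\[
\E[W]\le4\int_0^\infty D(t)\,dt+4\kappa\,|\cR|\int_1^\Lambda\frac{\Lambda}{t}\,dt
\le4B+4\kappa\,|\cR|\,\Lambda\ln\Lambda=(4+\eps/2)B .
\]
So $\Pr[W>(4+\eps)B]\le(4+\eps/2)/(4+\eps)\le1-\eps/10$. The trial therefore succeeds with probability at least $\eps/10-\eps/20\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:submod}]
The polytope $P_B$ has polynomial dimension, and each of its inequalities has polynomial encoding length. We use the ellipsoid method in the following form \cite[Section 6.4]{GLS88}. It runs in polynomial time and queries rational points. If every query is answered with an inequality of $P_B$ that the point violates, then it ends by concluding, correctly, that $P_B$ is empty. Let $Z$ be a polynomial bound on the number of queries, and let $\eta$ be the permitted failure probability.

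We answer a query as follows. If the point is not a candidate, we return one of the polynomially many other constraints that it violates. Otherwise we run up to $\lceil\kappa^{-1}\ln(Z/\eta)\rceil$ independent trials. If a trial finds a schedule of cost at most $(4+\eps)B$, we stop and record the schedule. Otherwise, if a trial finds a violated constraint, we return that constraint. If no trial succeeds, we abandon the guess $B$. By Lemma~\ref{lem:trial} and a union bound, a guess is abandoned with probability at most $\eta$. So if $P_B\ne\emptyset$, we record a schedule with probability at least $1-\eta$.

We try $B=1,(1+\eps),(1+\eps)^2,\dots$, up to the first value that is at least $2Tf(J)$, and output the cheapest schedule recorded. One of these guesses satisfies $(1+\eps)\OPT\le B\le(1+\eps)^2\OPT$, and for this guess $P_B\ne\emptyset$ by Claim~\ref{cl:relax}. With probability at least $1-\eta$, the output then costs at most $(4+\eps)(1+\eps)^2\OPT$. The number of guesses and $1/\kappa$ are both polynomial in the input length and $1/\eps$. Rescaling $\eps$ completes the proof.
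\end{proof}

\section{A Workload Bound for Poisson Arrivals}\label{sec:queue}
We now prove Theorem~\ref{thm:queue}. The rate of change of $\E[V(t)]$ involves the probability that the server is busy, and the mean alone does not determine this probability. We therefore follow a combination of the first two moments. Let
\[
\mu(t)=\E[V(t)],\qquad Q(t)=\E\big[V(t)^2+tV(t)\big],\qquad a(t)=\sum_R\lambda_R(t)\,p_R .
\]
We will show that $Q(t)\le2t^2$.

By \eqref{eq:hyp}, for $t>0$ we have $a(t)\le2$ and $\sum_R\lambda_R(t)p_R^2\le4t$. So the total work that arrives by time $t$ has mean at most $2t$ and variance at most $2t^2$. This total is an upper bound on $V(t)$, which gives the crude estimate
\begin{equation}\label{eq:crude}
Q(t)\le(2t^2+4t^2)+2t^2=8t^2 .
\end{equation}

\begin{lemma}\label{lem:drift}
The function $Q$ is locally absolutely continuous, and for almost all $t>0$,
\[
Q'(t)\le\max\big\{4t,\ 2t+Q(t)/t\big\}.
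\]
\end{lemma}
\begin{proof}
Between arrivals, $V$ decreases at rate $\one[V>0]$. So $V^2+tV$ changes at rate
\[
V-(2V+t)\,\one[V>0]=-V-t\,\one[V>0].
\]
An arrival of size $p$ at time $t$ increases it by $p\,(2V(t-)+t+p)$. Add up these changes and take expectations, using Fact~\ref{fact:poisson}(a) for the arrivals. This shows that $Q$ is the integral of the locally bounded function
\[
q(t)=-\mu(t)-t\Pr[V(t)>0]+\sum_R\lambda_R(t)\,p_R\,\big(2\mu(t)+t+p_R\big).
\]
Fix $t>0$ and drop it from the notation. By \eqref{eq:hyp} and $0\le a\le2$, the last sum equals
\[
\sum_R\lambda_R\,p_R\,(2t+p_R)+a\,(2\mu-t)\ \le\ 4t+2\,(2\mu-t)_+ .
\]

\noindent\emph{Case 1:} $\mu\le t/2$. The first two terms of $q$ are non-positive, so $q\le4t$.

\smallskip
\noindent\emph{Case 2:} $\mu>t/2$. Now $q\le2t+3\mu-t\Pr[V>0]$. For every $y\ge0$ we have
\[
\one[y>0]\ge1-\Big(1-\frac yt\Big)^2=\frac{2y}{t}-\frac{y^2}{t^2}.
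\]
Hence $t\Pr[V>0]\ge2\mu-\E[V^2]/t$, and
\[
q\le2t+\mu+\frac{\E[V^2]}{t}=2t+\frac Qt .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:queue}]
Let $h(t)=Q(t)-2t^2$. Then $h(0)=0$, and Lemma~\ref{lem:drift} says that $h'(t)\le(h(t))_+/t$ almost everywhere. Suppose that $h(t_1)>0$ for some $t_1$, and let $t_0$ be the largest $t\in[0,t_1]$ with $h(t)\le0$. On $(t_0,t_1]$ the function $h$ is positive, so almost everywhere on this interval
\[
\Big(\frac{h(t)}{t}\Big)'=\frac1t\Big(h'(t)-\frac{h(t)}{t}\Big)\le0 .
\]
Moreover, $h(t)/t\to0$ as $t$ decreases to $t_0$. This follows from continuity if $t_0>0$, and from \eqref{eq:crude} if $t_0=0$. Hence $h(t_1)\le0$, a contradiction.

We conclude that $\mu(t)^2+t\,\mu(t)\le Q(t)\le2t^2$, and therefore $\mu(t)\le t$.
\end{proof}

\appendix

\section{Numerical Precision}\label{sec:precision}
Algorithm~\ref{alg} is stated with real random variables, but only comparisons between them matter. The schedule is determined by the order of the numbers $\ln\tau_R$ on each machine. The constraints tested in a trial are determined by the order of the numbers $\ln\theta_R(\tau_R)=\ln c_R+\alpha_R/(2x_R)$ and $\ln b_k$, for $k\ge1$.

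Variables that belong to different rectangles are independent. Since $x_R\le1$ and $\tau K_R(\tau)\le2$, both $\ln\tau_R$ and $\ln\theta_R(\tau_R)$ have density at most $2$. So for any precision $\beta$, with probability $1-O(|\cR|^22^{-\beta})$, the numbers being compared differ by at least $2^{-\beta}$ and every $\alpha_R$ lies in $[2^{-\beta},\beta]$.

On this event, $K_R\le4$ gives $\tau_R-s_R\ge2^{-\beta-2}$, and Claim~\ref{cl:shift} gives $\ln\tau_R\le\ln c_R+\beta/(2x_R)$. Near $\tau_R$, the derivative of $x_RH_R$ with respect to $\ln\tau$ is therefore at least $2^{-\mathrm{poly}}$, where the polynomial is in $\beta$ and the encoding lengths of the instance and of $x$. The function $H_R$ has a closed form in terms of logarithms. Hence bisection on $\ln\tau$, using polynomially many bits of each $\alpha_R$, decides all the comparisons.

Increasing $\beta$ until they are all decided simulates the algorithm exactly in expected polynomial time. Stopping at a sufficiently large polynomial $\beta$ gives a worst-case polynomial bound. It changes the success probabilities and the expected cost by exponentially small amounts, which the $\eps$ in Theorems~\ref{thm:cover} and~\ref{thm:submod} absorbs. The exact bound $4\,\OPT$ for unary input refers to the exact simulation.

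\end{document}
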